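# Distillation of a Vacancy-Free Sample of Heteronuclear Bosonic Molecules in an Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically how to turn two imperfect Mott insulators into a lattice sample of heteronuclear molecules with filling arbitrarily close to unity. A fixed sequence of global double-well pulses expels unpaired atoms and converts trapped vacancies into further unpaired atoms, which are expelled in turn. For uncorrelated atomic fillings $n_{\rm Rb}$ and $n_{\rm Cs}$, we prove that $k$ rounds raise the filling of a large sample from $n_{\rm Rb}n_{\rm Cs}$ to $1/(1+r^{k+1})$, where $r=(1-n_{\rm Rb})(1-n_{\rm Cs})/(n_{\rm Rb}n_{\rm Cs})$. For atomic fillings of 80%, one ideal round gives 99.6% filling and at most $0.026\,k_B$ of entropy per molecule, and it keeps 94% of the pairs. No measurement, laser cooling or reservoir is involved. We construct the gates exactly in the two-species Bose-Hubbard model and bound the effects of finite size and gate errors.

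---

Polar molecules in an optical lattice realize spin and Hubbard models with long-range interactions. Many of the phases predicted for these models require nearly every site to be occupied. Reichsöllner *et al.* [1] reached a RbCs filling above 30%, with about $2\,k_B$ per molecule, by moving a Rb superfluid onto a frozen Cs Mott insulator and associating the resulting atom pairs. Fillings of 25% for KRb [2] and about 15% for NaRb have also been reported. Reference [3] reviews the situation as of 2026.

In these experiments, and in the corresponding proposals [4], a hole in either atomic sample becomes a hole in the molecular sample. Even lossless mixing of independent samples gives only the filling $n_{\rm Rb}n_{\rm Cs}$, and no method that keeps Cs frozen can exceed $n_{\rm Cs}$. Known remedies need an additional resource. Examples are collisional shielding in tweezers [5], site-resolved imaging [6], ground-state laser cooling [7], a superfluid reservoir [8], and overfilled sites from which atoms are removed [9] or transferred into holes [10].

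The closest approach without such a resource is quantum distillation [11,12]. There, single atoms escape from a cloud of doubly occupied sites, which contracts as a result. A numerically controlled variant has also been studied [13]. However, empty sites stay trapped among the pairs, and they have been identified as the main limit on the attainable density [14].

In this Letter, we remove that limit. We let each vacancy take one atom from a neighboring pair, so that both sites become singly occupied and can be distilled away. Whenever $n_{\rm Rb}+n_{\rm Cs}>1$, repeating this step suppresses vacancies exponentially while a finite fraction of the pairs survives. The results are theorems about a lattice model, with proofs in the Supplemental Material. We report no experiment or simulation.

We consider a 3D lattice of decoupled tubes along $x$. A superlattice divides each tube into isolated double wells, either on the A bonds $(2i-1,2i)$ or on the B bonds $(2i,2i+1)$. Every double well has the Hamiltonian

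$$
H=\sum_{\sigma={\rm Rb,Cs}}\Big[-J_\sigma(b^\dagger_{\sigma1}b_{\sigma2}+{\rm H.c.})+\frac{U_\sigma}{2}\sum_{i}\hat n_{\sigma i}(\hat n_{\sigma i}-1)+\frac{\delta_\sigma}{2}(\hat n_{\sigma1}-\hat n_{\sigma2})\Big]+W\sum_i\hat n_{{\rm Rb},i}\hat n_{{\rm Cs},i}.
\tag{1}
$$

The tunneling $J_\sigma$, the tilt $\delta_\sigma$ and the interspecies interaction $W$ are controlled globally. The Feshbach zero crossing used in Ref. [1] provides $W=0$. The intraspecies interactions $U_\sigma$ need only be nonzero.

We assume that initially no site holds two atoms of the same species, which number filtering can ensure [9]. A site is then empty ($0$), holds one Rb atom ($R$), holds one Cs atom ($C$), or holds a Rb-Cs pair ($P$). Up to phases, Eq. (1) generates three gates exactly:

- $S$ exchanges the Rb occupations of the two sites.
- $D$ exchanges the contents of the two sites if exactly one of them is singly occupied, and otherwise does nothing.
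- $G$ exchanges $0P\leftrightarrow RC$ and leaves all other states unchanged.

A *layer* applies one gate to all A bonds or to all B bonds. Because the gates permute Fock states, it suffices to follow classical configurations, even for entangled input states.

The procedure starts by overlapping the two samples on the sites $\Lambda=\{1,\dots,L\}$, with $L$ even. This can be done as in Ref. [1]. It can also be done without a superfluid stage: between two walls enclosing $M\ge2L$ sites, $M$ layers of $S$ reflect the Rb sample exactly onto the Cs sample.

Distillation then takes place without walls. A *flush* consists of $L$ layers of $D$ in the order A, B, A, B, and so on. A *round* consists of $G$ on A, $G$ on B, and a flush. We apply one flush followed by $k$ rounds, which takes

$$T=(k+1)L+2k \tag{2}$$

layers. For example, with $L=8$ and $k=1$,

$$
RPP0PCPP\ \xrightarrow{\rm flush}\ 0PP0PPP0\ \xrightarrow{G}\ RCPRCPP0\ \xrightarrow{\rm flush}\ 00PPP000 .
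$$

The evolution is unitary, and the expelled atoms carry the entropy away. The remaining pairs are finally associated to molecules. The fillings below assume complete association and should otherwise be multiplied by its efficiency.

We first describe the outcome for an arbitrary configuration of a tube. Let $\Lambda$ contain $N_P$ pairs, $N_0$ vacancies, $\ell$ unpaired atoms on even sites and $\rho$ unpaired atoms on odd sites. Read the tube from left to right with a counter that starts at zero. The counter rises by one at a vacancy and falls by one at a pair, but never leaves the range $0,\dots,k$. Let $V_k$ be the number of vacancies met while the counter already equals $k$.

**Theorem 1.** *After the sequence, $\Lambda$ contains no unpaired atoms and at least $N_P-N_0-k$ pairs. All pairs lie in an interval that has exactly $V_k$ empty sites and includes every site $j$ with*

$$\ell+N_0<j\le L-\rho-N_0-k. \tag{3}$$

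In particular, the pairs form one unbroken block if no stretch of the initial sample has an excess of more than $k$ vacancies over pairs.

Next, let the sites be independent, holding a pair with probability $p>0$ and a vacancy with probability $q>0$. Put $r=q/p$ and $g=p-q$. For independent species,

$$p=n_{\rm Rb}n_{\rm Cs},\qquad q=(1-n_{\rm Rb})(1-n_{\rm Cs}),\qquad g=n_{\rm Rb}+n_{\rm Cs}-1 .$$

**Theorem 2.** *Let $g>0$. As $L\to\infty$, the filling of the interval in Theorem 1 and the surviving fraction of pairs converge almost surely to*

$$f_k=\frac{1}{1+r^{k+1}}\qquad\text{and}\qquad Y_k=\frac{1-r}{1-r^{k+1}} . \tag{4}$$

*For finite $L$, fix an integer $a\ge0$ and a core $K=\{a+1,\dots,L-a-k\}$ common to all tubes. For every $z\ge2$, the number $Q$ of core sites in a tube that lack a pair obeys*

$$
\langle Q\rangle\le \frac{gL\,r^{k+1}}{1-r^{k+1}}+\frac{2}{z^{a+1}}\Big\{[1+(z-1)(1-p)]\,[1+(z-1)q]\Big\}^{L/2}. \tag{5}
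$$

Table I evaluates Eq. (4). Its first row mimics Ref. [1], where half of the Cs atoms survive mixing and about 60% of those find a partner. For sufficiently long tubes, even this input exceeds 99% filling at $k=11$.

**Table I.** Molecular filling for $L\to\infty$ and ideal gates. Parentheses give the upper bound on the entropy per molecule in units of $k_B$. Entries are rounded.

| $n_{\rm Rb},\,n_{\rm Cs}$ | Direct association | $k=0$ | $k=1$ | $k=2$ | $Y_\infty$ |
|---|---|---|---|---|---|
| 0.6, 0.5 | 0.30 (2.04) | 0.60 (1.12) | 0.69 (0.89) | 0.77 (0.70) | 0.33 |
| 0.8, 0.5 | 0.40 (1.68) | 0.80 (0.63) | 0.941 (0.24) | 0.985 (0.081) | 0.75 |
| 0.8, 0.8 | 0.64 (1.02) | 0.941 (0.24) | 0.9961 (0.026) | 0.99976 (0.0023) | 0.94 |
| 0.9, 0.9 | 0.81 (0.60) | 0.988 (0.067) | 0.99985 (0.0015) | 0.999998 ($3\times10^{-5}$) | 0.99 |

The column $k=0$ is what conventional distillation would reach if every unpaired atom escaped. Each round reduces the ratio of vacancies to pairs by a further factor $r$. For a cube of $L^3$ sites, $O(\log L)$ rounds produce a core of $(g-o(1))L^3$ molecules that contains no vacancy at all, with probability tending to one.

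The gain persists at the sample diameter of Ref. [1], about 18 μm or $L=34$. For $k=1$ and atomic fillings of 0.8, Eq. (5) guarantees a mean filling above 0.979 on 11 sites per tube. For atomic fillings of 0.9 it guarantees more than 0.998 on 17 sites.

The duration is close to the minimum possible. In $T$ layers of any double-well gates that conserve both atom numbers, only atoms within $T$ sites of $K$ can reach it. With $n=\min(n_{\rm Rb},n_{\rm Cs})$, a core filling $f$ therefore requires $f|K|\le n(|K|+2T)$, or

$$T\ge\tfrac12\,(f/n-1)\,|K| . \tag{6}$$

Our sequence reaches $f_k\ge1-\epsilon$ in $O(L\log(1/\epsilon))$ layers, for any number of tubes. Its scaling with $L$ is thus optimal.

Finally, we allow the gates to be imperfect. Although one fault can displace many atoms, it has little effect on the number of defects.

**Theorem 3.** *Replace each distillation gate by any quantum channel on the two four-state sites whose distance from the ideal gate is at most $\eta$, measured by half the diamond norm. Discard atoms that leave $\Lambda$. Then for every input state*

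$$\langle Q\rangle\le\langle Q\rangle_{\rm ideal}+3\eta LT . \tag{7}$$

*For $k=0$ the factor 3 can be replaced by 2.*

This covers atom loss, unwanted tunneling and coherent errors. For the two $L=34$ examples, $\eta=10^{-4}$ still guarantees fillings above 0.91 and 0.95. At $\eta=10^{-3}$, a single flush raises the filling from 0.64 to at least 0.72 on 16 sites.

An implementation would be demanding. Single-species superlattice gates currently have errors of order $10^{-3}$ [15], and to our knowledge the two-species gates have not been realized. They require a flat potential along $x$ and a much quieter magnetic field than that of Ref. [1]. Higher bands and three-body loss during the pulses lie outside Eq. (1) and must be counted in $\eta$. Theorem 3 also presumes that any leakage from the four site states is removed after each layer.

In conclusion, defects in the parent Mott insulators do not set a limit on the filling of a heteronuclear molecular sample. Above the threshold $n_{\rm Rb}+n_{\rm Cs}=1$, global coherent operations alone separate the mixture into a vacancy-free core of pairs and two outgoing streams of single atoms. After ground-state transfer, such a core could serve as the initial state for dipolar lattice models at unit filling.

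## Supplemental Material

### Double-well gates

Let $X,Y,Z$ be the Pauli matrices for one atom in a double well, with $Z=+1$ on the left site.

*Tunneling pulses.* At $W=\delta_\sigma=0$ the two species evolve independently. A single atom undergoes $e^{i\theta_\sigma X}$, where $\theta_\sigma=\int J_\sigma\,dt/\hbar$. Two atoms of one species starting in $|1,1\rangle$ remain in the span of $|1,1\rangle$ and $(|2,0\rangle+|0,2\rangle)/\sqrt2$.

Let a pulse act on this space as the unitary $u$. A wait of duration $t$ at $J_\sigma=0$ acts as ${\rm diag}(1,e^{-i\phi})$ with $\phi=U_\sigma t/\hbar$. The sequence pulse, wait, pulse has the off-diagonal element

$$u_{21}\,(u_{11}+e^{-i\phi}u_{22}).$$

Every $2\times2$ unitary has $|u_{11}|=|u_{22}|$, so this element vanishes for a suitable $t$.

We first choose the wait for Rb. We then apply the resulting block twice, separated by a wait chosen for Cs. Both species now return to $|1,1\rangle$, while the single-atom areas of the four pulses add. This gives an operation $B(\theta_{\rm Rb},\theta_{\rm Cs})$ that rotates each singly present species by $e^{i\theta_\sigma X}$ and otherwise contributes only phases.

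Only the areas modulo $\pi$ matter. A barrier common to both species therefore suffices if $J_{\rm Rb}/J_{\rm Cs}$ varies continuously with its height over some interval.

*The gate $S$* is $B(\pi/2,0)$.

*The gate $D$.* With tunneling off, a pulse $\int W dt=\pi\hbar$ gives $\Pi=(-1)^{\sum_i\hat n_{{\rm Rb},i}\hat n_{{\rm Cs},i}}$. Set

$$D=B(\tfrac\pi4,\tfrac\pi4)\,\Pi\,B(\tfrac\pi4,\tfrac\pi4).$$

There are three cases.

1. One species has one atom and the other has zero or two. Then $\Pi$ is constant and $D\propto X$. This gives $R0\leftrightarrow0R$, $C0\leftrightarrow0C$, $PC\leftrightarrow CP$ and $PR\leftrightarrow RP$.
2. Both species have one atom. Then $\Pi=-Z_{\rm Rb}Z_{\rm Cs}$. Since $e^{i\theta X}Ze^{i\theta X}=Z$, the gate is diagonal.
3. Both species have zero or two atoms. The allowed space is one-dimensional.

This construction follows the interferometric Fredkin gate [16]. Related conditional tunneling gates are used in Ref. [17], and exchange rules of this type are known from reversible lattice gases [18].

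*The gate $G$.* We use $\theta_{\rm Cs}=0$ throughout, so only sectors with one Rb atom can change. Let $s=\hat n_{{\rm Cs},1}-\hat n_{{\rm Cs},2}\in\{-1,0,1\}$. With tunneling off, the two Rb positions differ in energy by $\delta_{\rm Rb}+sW$. We can thus apply $e^{\mp i\varphi Z/2}$ with $\varphi=\alpha+s\beta$ for arbitrary $\alpha$ and $\beta$. Conjugating $B(\theta,0)$ with these phases gives

$$\mathcal R_\varphi(\theta)=\exp[i\theta(X\cos\varphi+Y\sin\varphi)].$$

Set

$$G=\mathcal R_{(1+s)\pi}(\tfrac\pi8)\;\mathcal R_{\pi}(\tfrac\pi8)\;\mathcal R_{(1+s)\pi/2}(\tfrac\pi4)\;\mathcal R_0(\tfrac\pi4).$$

For $s=-1$ this equals $iX$. For $s=1$ it is the identity. For $s=0$ it is $e^{-i\pi X/4}e^{i\pi Y/4}e^{i\pi X/4}=e^{i\pi Z/4}$. Hence $G$ exchanges the Rb occupations precisely when Cs occupies only the right site, which is the rule $0P\leftrightarrow RC$.

### Sample mixing

We use the familiar transport by alternating swaps [19]. Take $M$ even and block the bonds $(0,1)$ and $(M,M+1)$. Give site $j$ the two labels $j$ and $1-j$ modulo $2M$, and assign each Rb atom the odd label of its site.

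Alternating layers of $S$, starting with A, increase every label by one per layer. This includes the layers in which an atom rests at a wall. After $M$ layers, site $j$ has been mapped to $M+1-j$. A Rb sample on the last $L$ sites thus arrives on $\Lambda$, and the Cs configuration is unchanged.

### Transport of unpaired atoms

The *word* $w$ of a configuration is the sequence of letters $0$ and $P$ obtained by omitting the singly occupied sites of $\Lambda$.

The gate $D$ never changes the order of these letters. It always exchanges the property "singly occupied" between its two sites. We can therefore follow singly occupied sites as freely moving markers. A marker that starts a flush on an odd site moves right by one site per layer, and one that starts on an even site moves left. All have left $\Lambda$ after $L$ layers.

A letter moves one site to the right whenever a left-mover passes it, and one site to the left whenever a right-mover does. Suppose the $i$th letter initially has $\ell'$ left-movers and $\rho'$ right-movers on its left. It stays inside $\Lambda$ and ends at

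$$(i+\ell'+\rho')+(\ell-\ell')-\rho'=i+\ell .$$

A flush therefore leaves $\Lambda$ in the configuration

$$0^{\ell}\,w\,0^{\rho}, \tag{S1}$$

where exponents denote repetition.

The expelled atoms do not act back on $\Lambda$. At the start of a B layer of a flush, left-movers are on odd sites and right-movers on even sites, so sites $0$ and $L+1$ are empty. The atoms of one outgoing stream are never adjacent, so $G$ does not affect them. After a flush, site $0$ is occupied only if $\ell\ge1$, and then site $1$ is empty. Likewise, site $L+1$ is occupied only if site $L$ is empty. In both cases $G$ acts trivially on the boundary bond. For ideal gates it is thus immaterial whether the expelled atoms are discarded.

Let $E$ be the map that simultaneously deletes all occurrences of $0P$ from a word. Such occurrences cannot overlap. The two $G$ layers convert each of them into $RC$, including one on the bond $(0,1)$ if site $1$ holds a pair. The first layer cannot create $RC$ on a B bond, so the second layer recombines nothing.

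Each $RC$ supplies one left-mover and one right-mover. An $R$ created at site $0$ is already outgoing. Equation (S1) then gives the following rule: *if the sample consists of a word $u$ that begins with $0$, surrounded by empty sites, one round replaces it by $E(u)$ with the same midpoint.*

Each application of $E$ consumes at most one leading zero. The final configuration is therefore

$$E^k(0^kw),\quad\text{with the same midpoint as the interval }[\,1+\ell-k,\ L-\rho\,]. \tag{S2}$$

### Vacancy counting

The map $E$ is the "10-elimination" of the box-ball system, and our counter is its finite-capacity carrier [20]. The connection between the two, and the stationary law of the carrier, are known in that setting [21]. We prove the form needed here.

Let the counter $c$ start at zero and produce output as follows.

- On reading $0$, it increases if $c<k$ and otherwise prints $0$.
- On reading $P$, it decreases if $c>0$ and otherwise prints $P$.
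- At the end of the word, it prints $c$ zeros.

**Lemma 1.** *On input $u$, the counter prints $E^k(u)$.*

*Proof.* The case $k=0$ is trivial. For $k=1$, both operations replace each maximal block $0^iP^j$ with $i,j\ge1$ by $0^{i-1}P^{j-1}$, and both preserve leading pairs and trailing zeros.

Now feed the output of a counter of capacity $k$ into one of capacity $1$. A zero passes both exactly when both are full, and otherwise raises their sum by one. A pair passes both exactly when both are empty, and otherwise lowers their sum by one. At the end, the number of zeros released equals their sum. Together they act as one counter of capacity $k+1$. ∎

*Proof of Theorem 1.* For each $j\le k$ there are a word $v$ and an integer $0\le m\le j$ such that

$$E^j(w)=P^mv,\qquad E^j(0^kw)=0^{k-m}v .$$

This follows by induction on $j$. If $v=Pv'$, the next step replaces $(m,v)$ by $(m+1,E(v'))$. Otherwise it replaces $(m,v)$ by $(m,E(v))$.

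Take $j=k$, and let $c$ be the final value of the counter on input $w$. By Lemma 1, $v=v_*0^c$, where $v_*$ contains exactly $V_k$ zeros. The total number of deletions is therefore $d=N_0-V_k-c$ for $w$, and $d+m$ for $0^kw$. This leaves $N_P-d-m\ge N_P-N_0-k$ pairs.

By Eq. (S2), the word $0^{k-m}v_*0^c$ occupies $[\,1+\ell-k+d+m,\ L-\rho-d-m\,]$. Hence $v_*$ occupies

$$[\,1+\ell+d,\ \ L-\rho-N_0+V_k-m\,].$$

This interval contains all pairs. It includes the sites in Eq. (3) because $d\le N_0$ and $m\le k$. ∎

### Filling fraction and entropy

*Proof of Theorem 2.* Read site by site, the counter is a Markov chain that steps up with probability $q$ and down with probability $p$, except at the ends of its range. Detailed balance gives the stationary law

$$\pi_c=\frac{(1-r)\,r^c}{1-r^{k+1}},\qquad c=0,\dots,k .$$

By the ergodic theorem, $V_k/L\to q\pi_k$, and the number of printed pairs per site tends to $p\pi_0$. The number of surviving pairs differs from the number printed by $m\le k$. Since $q\pi_k/(p\pi_0)=r^{k+1}$, Eq. (4) follows.

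Two counters reading the same input keep their order. The counter started at zero thus never exceeds one started from $\pi$. For every $L$ this gives

$$\langle V_k\rangle\le Lq\pi_k=\frac{gL\,r^{k+1}}{1-r^{k+1}} . \tag{S3}$$

With $(y)_+=\max(y,0)$, Theorem 1 implies

$$Q\le V_k+(\ell+N_0-a)_++(\rho+N_0-a)_+ . \tag{S4}$$

Each of $\ell+N_0$ and $\rho+N_0$ is a sum of $L$ independent Bernoulli variables, half with mean $1-p$ and half with mean $q$. For integer $y$ and $z\ge2$ we have $(y)_+\le z^{y-1}$. Averaging Eq. (S4) yields Eq. (5). ∎

Both sums have mean $L(1-g)/2$. Choose $a=\lceil L(1-g)/2+t\rceil$ with $t>0$, so that $|K|\ge gL-2t-k-2$. Hoeffding's inequality and Eq. (S3) bound the probability of any core defect among $L^2$ tubes by

$$L^2\left[\frac{gL\,r^{k+1}}{1-r^{k+1}}+2e^{-2t^2/L}\right].$$

For $t=\sqrt{2L\ln L}$ and $k=\lceil4\ln L/\ln(1/r)\rceil$ this tends to zero, which proves the statement about a cube.

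The finite-size examples use $L=34$ and the following values, with the terms of Eq. (5) rounded up.

| $n_{\rm Rb}=n_{\rm Cs}$ | $k$ | $a$ | $z$ | Core sites | First term | Second term |
|---|---|---|---|---|---|---|
| 0.8 | 1 | 11 | 3 | 11 | 0.080 | 0.141 |
| 0.9 | 1 | 8 | 4 | 17 | 0.0042 | 0.027 |
| 0.8 | 0 | 9 | 2 | 16 | 1.36 | 0.71 |

After association and removal of any remaining atoms, each site is either empty or holds one molecule. Subadditivity of the von Neumann entropy and concavity of the binary entropy bound the entropy per molecule in a region of mean filling $f$ by

$$-\frac{k_B}{f}\,[\,f\ln f+(1-f)\ln(1-f)\,].$$

This is the measure used in Refs. [1,2] and in Table I.

### Gate errors

Keep the core $K$ fixed. At any stage of a flush, a configuration $x$ of $\Lambda$ has a word $w$, together with $\ell$ left-movers and $\rho$ right-movers. The configuration (S1) that it will reach is unchanged by an ideal $D$ layer. Let $\Phi_h(x)$ be the value of $Q$ obtained by applying $h$ ideal rounds to that configuration.

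**Lemma 2.** *Adding or removing one atom changes $\Phi_h$ by at most one, for every $h$.*

*Proof.* The change turns a singly occupied site into a letter or vice versa. It therefore inserts or deletes one letter of $0^hw$ and shifts the midpoint in Eq. (S2) by $1/2$.

Run the counter of capacity $h$ on both words. If the extra letter is printed, the two outputs differ by that letter alone. Otherwise the two counters differ by one after it. They then print nothing until the upper one overflows or the lower one underflows. At that moment exactly one letter is printed, and the counters agree from then on. If this never happens, the outputs differ by one final zero.

In every case the two outputs differ by the insertion of one letter. Their midpoints differ by $1/2$, so they share an endpoint. One final configuration thus arises from the other by deleting a letter and closing the gap from one side. Any fixed interval loses the content of at most one site and gains that of one other. ∎

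*Proof of Theorem 3.* During a flush with $h$ rounds still to follow, let $\nu(x)$ count the markers that would still be inside $\Lambda$ when that flush ends ideally. Define a stage-dependent diagonal observable

$$F=\Phi_h+2\nu\quad(h\ge1),\qquad F=\Phi_0+\nu\quad(h=0).$$

Between the two $G$ layers that follow this flush, define $F(x)=\Phi_{h-1}(G_{\rm B}x)$. This observable has four properties.

(a) *Initially, $F$ equals the ideal final value of $Q$.* Indeed, $\nu=0$ at the start of every flush.

(b) *Ideal layers never increase $F$.* The $D$ layers conserve $\Phi_h$ and $\nu$, and $G_{\rm B}$ conserves $F$ by definition. It remains to check $G_{\rm A}$.

At the end of a flush, $\nu$ counts all unpaired atoms in $\Lambda$. Form $\tilde x$ from $x$ by replacing $R\to0$ and $C\to P$. This changes $\nu$ Rb occupations and no Cs occupations. The $G$ layers permute Rb occupations in a way that depends only on Cs, so the images of $x$ and $\tilde x$ differ in at most $\nu$ Rb occupations. Using Lemma 2 twice,

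$$
\Phi_{h-1}(G_{\rm B}G_{\rm A}x)\le\Phi_{h-1}(G_{\rm B}G_{\rm A}\tilde x)+\nu=\Phi_h(\tilde x)+\nu\le\Phi_h(x)+2\nu .
$$

(c) *At the end, $Q\le F$.* Emptying the $\nu$ singly occupied sites leaves $Q$ unchanged and gives a configuration with $\Phi_0=Q$. Lemma 2 then gives $Q\le\Phi_0+\nu$.

(d) *Changing one site changes $F$ by at most 3, and by at most 2 in the last flush.* During a flush, $R\leftrightarrow C$ has no effect. The change $0\leftrightarrow P$ alters $\Phi_h$ by at most 2 and leaves $\nu$ fixed. Any other change alters each of $\Phi_h$ and $\nu$ by at most 1. Between the $G$ layers, a change at one site affects at most three occupations of $G_{\rm B}x$, namely two on that site and the Rb occupation of its partner.

The last step is the standard estimate for a Lipschitz observable [22]. Within one layer, replace the ideal gates by the faulty ones, one at a time. The output states $\omega$ and $\omega'$ before and after a replacement have trace distance at most $\eta$, and their reduced states outside that bond agree.

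Write $F=F_{\rm out}+\Delta$, where $F_{\rm out}$ is the minimum of $F$ over the states of the bond. If $b$ sites of the bond lie in $\Lambda$, property (d) gives $0\le\Delta\le3b$. Hence

$${\rm Tr}[(\omega'-\omega)F]={\rm Tr}[(\omega'-\omega)\Delta]\le3b\,\eta .$$

Summing over bonds and using (b), each layer increases $\langle F\rangle$ by at most $3\eta L$, or by $2\eta L$ in the last flush. Properties (a) and (c) complete the proof. ∎

Errors in the mixing stage can be included in the same way. The $S$ layers permute Rb occupations independently of Cs, so by Lemma 2 a change at one site alters the ideal final $Q$ by at most 2. Mixing with gate error $\eta$ therefore adds at most $2\eta M^2$ to Eq. (7). The examples in the main text refer to atomic fillings after mixing.
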